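\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\R^n}}
\renewcommand{\O}{\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Eringen's heterogeneous model without an exterior medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evgrafov and Bellido proved that a heterogeneous version of Eringen's model with
Riesz kernel is well-posed when the stiffness tensor is uniformly positive on the
whole space. They asked whether the energy may be integrated over the body alone.
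We show that it may, for every order \(0<s<1\) and every bounded John domain, in
particular every bounded Lipschitz domain, and that this fails for \(s=0\).
For \(s\ge 1/3\) the body can be an arbitrary bounded open set.
The main step concerns the Riesz fractional gradient of a function supported in
an open set: its \(L^2\) norm over the whole space is at most \(120/s\) times its
norm over that set. This holds for all open sets, all dimensions and all
\(0<s<1\), and the order \(1/s\) is optimal.
\end{abstract}

\section{Introduction}

In Eringen's theory of elasticity~\cite{eringen} the stress at a point is
determined by a weighted average of the strains around it. Solvability of the
equilibrium equations depends on the weight. Evgrafov and Bellido~\cite{EB} showed
that smooth kernels lead in general to ill-posed problems, while Riesz kernels
lead to well-posed problems in fractional Sobolev spaces. For a heterogeneous body
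\(\O\) they proposed an energy in which the local stiffness acts on an averaged
strain. This strain is the symmetric part of the Riesz fractional gradient
\(D^su\) of~\cite{SS}.

The averaged strain does not vanish outside \(\O\), even though the displacement
does. The existence theorem of~\cite{EB} therefore requires the stiffness to be
extended to a uniformly positive tensor on \(\Rn\), so that the body is surrounded
by a fictitious elastic medium. The paper ends by asking whether coercivity
survives when the energy is integrated over \(\O\) only, and supports a positive
answer with a one-dimensional computation.

Korn's inequality for \(D^s\) on the whole space was studied by
\v{S}ilhav\'y~\cite{silhavy} and by Bellido, Cueto and Mora-Corral~\cite{BCM}.
The latter work and that of Bellido and Garc\'ia-S\'aez~\cite{BG} also treat
truncated and more general kernels. In their Dirichlet problems the energy is
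integrated over the whole space, or over a collar wide enough to contain the
support of the nonlocal strain.

The work closest to ours is by Bellido, Garc\'ia-S\'aez and
Sch\"onberger~\cite{BGS}. Using Grubb's transmission spaces~\cite{grubb}, they
prove that on \emph{smooth} bounded domains the restriction of \(D^su\) to \(\O\)
yields an equivalent norm on Bessel potential spaces, for almost all orders and
integrability exponents. They also deduce Poincar\'e--Wirtinger inequalities.
For smooth domains the equivalence of norms should thus be credited to them.
On Lipschitz domains one might try to argue by duality from the regularity theory
of the fractional Laplacian~\cite{BN,CFR}. Both routes rely on the geometry of the
boundary.

We show that in \(L^2\) no geometric information is needed. For every open set
\(\O\subset\Rn\), every \(0<s<1\), every \(u\in C_c^\infty(\O)\) and every constant
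vector \(M\), Theorem~\ref{thm:scalar} gives
\[
 \|D^su\|_{L^2(\Rn)}\le \frac{120}{s}\,\|D^su-M\|_{L^2(\O)}.
\]
The constant depends on neither \(\O\) nor \(n\), and it cannot be smaller than
\(1/\sin(\pi s/2)\). Together with the classical Korn inequality, this answers the
question of~\cite{EB} for all \(0<s<1\) on all bounded John domains. For
\(s\ge1/3\), which includes the whole range where displacements have traces, we
also prove a nonlocal Korn inequality on arbitrary open sets, where the classical
one may fail. We do not know whether this last result extends to \(s<1/3\).

The proof starts from an identity for the fractional divergence of \(uD^su\). It
is a relative of Cotlar's identity for the Hilbert transform~\cite{cotlar}, and we
use it in the manner of a Rellich--Pohozaev identity, cf.~\cite{RS}. The remainder
in the identity is invariant under dilations. We diagonalize it by the Mellin
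transform, a device familiar from sharp Hardy inequalities~\cite{herbst}. The
remainder has no sign, but its negative part is small enough to be absorbed.

Section~\ref{sec:model} describes the model. In Section~\ref{sec:coerc} we first
bound the coercivity constant from above, then prove the inequality displayed
above and deduce existence on John domains. Section~\ref{sec:general} treats
arbitrary open sets.

\section{The heterogeneous nonlocal model}
\label{sec:model}

Let \(n\ge1\), let \(\O\subset\Rn\) be open and nonempty, and put
\(F=\Rn\setminus\O\). Functions are real and are extended by zero outside \(\O\).
We write \(u(x)=\int e^{ix\cdot\xi}\hat u(\xi)\dd\xi\), and we denote by
\(\tilde A_\beta\) the Riesz kernel with multiplier \(|\xi|^{-\beta}\). The
parameter \(\alpha\in(0,2)\) of~\cite{EB} is related to ours by
\[
 s=1-\frac\alpha2\in(0,1),\qquad \gamma=\frac{1-s}{2}\in\Big(0,\frac12\Big).
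\]
The fractional gradient \(D^s\) and divergence \(\diver^s\) have the symbol
\(iV(\xi)\), where \(V(\xi)=|\xi|^{s-1}\xi\). Thus
\(D^su=\nabla(\tilde A_{1-s}*u)\). We put \([u]=\|D^su\|_{L^2(\Rn)}\).

For a displacement \(u\) with local strain \(\varepsilon_u=\sym\nabla u\), the
nonlocal strain is
\[
 e_u=\tilde A_{\alpha/2}*\varepsilon_u=\sym D^su .
\]
Plancherel's theorem gives
\begin{equation}\label{eq:plancherel}
 2\|e_u\|_{L^2(\Rn)}^2=[u]^2+\|\tr e_u\|_{L^2(\Rn)}^2 .
\end{equation}

Let \(\widetilde H^s(\O;\Rn)\) be the closure of \(C_c^\infty(\O;\Rn)\) in
\(H^s(\Rn;\Rn)\). For bounded \(\O\), the fractional Friedrichs inequality shows
that \([\,\cdot\,]\) is an equivalent norm on this space. If moreover \(\O\) is
Lipschitz and \(s\ne1/2\), it is the space \(H_0^s(\O;\Rn)\) used in~\cite{EB};
see~\cite[Theorem~3.33]{mclean}.

The stiffness \(C(x)\) is a measurable field of symmetric linear maps on symmetric
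matrices. We assume that, for some \(0<\underline C\le\overline C\),
\begin{equation}\label{eq:C}
 0\le C(x)\le\overline C\quad\text{a.e.\ in }\Rn,\qquad
 C(x)\ge\underline C\quad\text{a.e.\ in }\O .
\end{equation}
Given a bounded linear functional \(L\) on \(\widetilde H^s(\O;\Rn)\), such as
\(L(v)=\int_\O f\cdot v\) with \(f\in L^2(\O;\Rn)\), we seek
\(u\in\widetilde H^s(\O;\Rn)\) such that
\begin{equation}\label{eq:wf}
 a(u,v):=\int_\Rn C(x)e_u(x):e_v(x)\dd x=L(v)
 \qquad\text{for all }v\in\widetilde H^s(\O;\Rn).
\end{equation}
The existence theorem of~\cite{EB} assumes \(C\ge\underline C\) on all of \(\Rn\).
The question raised there concerns the choice \(C=0\) on \(F\), which~\eqref{eq:C}
allows. Since \(|a(u,v)|\le\overline C[u][v]\), only coercivity is at issue.

\section{Coercivity over the body}
\label{sec:coerc}

\subsection{Loss of coercivity as \(s\to0\)}

We first determine how much can be hoped for. In this subsection we also allow
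\(s=0\), with \(D^0\) defined by the symbol \(i\xi/|\xi|\).

\begin{proposition}\label{prop:upper}
Let \(0\le s<1\), and let \(\O\) be a half-space or a bounded Lipschitz domain.
Then
\[
 \inf_{u\in C_c^\infty(\O)\setminus\{0\}}\frac{\|D^su\|_{L^2(\O)}}{[u]}
 \le\sin\frac{\pi s}{2}.
\]
The same bound holds for the infimum of \(\|e_u\|_{L^2(\O)}/[u]\) over vector
fields.
\end{proposition}

\begin{proof}
Consider first \(\O=(0,\infty)\). Take \(\psi\in C_c^\infty(0,\infty)\) with zero
mean, and let \(\phi(x)=\Gamma(s)^{-1}\int_0^x(x-y)^{s-1}\psi(y)\dd y\), or
\(\phi=\psi\) if \(s=0\). Then \(\phi\) is smooth, vanishes near \((-\infty,0]\),
and \(\phi,\phi'=O(x^{s-2})\). Hence it is an \(H^1(\R)\) limit of functions in
\(C_c^\infty(0,\infty)\). From \(\hat\phi=(i\xi)^{-s}\hat\psi\) we obtain
\[
 [\phi]=\|\psi\|_{L^2},\qquad
 D^s\phi=\sin\frac{\pi s}2\,\psi-\cos\frac{\pi s}2\,H\psi,
\]
where \(H\) is the Hilbert transform. In particular
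\[
 D^s\phi(-x)=\frac{\cos(\pi s/2)}{\pi}\int_0^\infty\frac{\psi(y)}{x+y}\dd y,
 \qquad x>0.
\]
The constant \(\pi\) in Hilbert's inequality is sharp~\cite[Chapter~IX]{HLP}, and
the admissible \(\psi\) are dense in \(L^2(0,\infty)\). So the fraction of
\([\phi]^2\) carried by \((-\infty,0)\) can be made arbitrarily close to
\(\cos^2(\pi s/2)\), as required.

For the half-space \(\{x_1>0\}\) take \(u(x)=\phi(x_1)\zeta(\epsilon x')\), with
\(\phi\in C_c^\infty(0,\infty)\) and \(\zeta\in C_c^\infty(\R^{n-1})\). Since
\(V(\xi_1,\epsilon\xi')\to V(\xi_1,0)\), Plancherel's theorem and dominated
convergence show that the quotient of \(u\) tends to that of \(\phi\) as
\(\epsilon\to0\).

A Lipschitz domain has a boundary point with a tangent plane. Its dilations about
that point eventually contain each compact subset of a half-space, and their
indicator functions converge a.e.\ to that of the half-space. The quotient is
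invariant under dilations and rigid motions, so the bound passes to \(\O\).
For the last claim multiply \(u\) by a unit vector and use
\(|\sym D^su|\le|D^su|\).
\end{proof}

Thus, if \(C=0\) on \(F\), the form \(a\) is not coercive on \(L^2(\O;\Rn)\) at the
endpoint \(\alpha=2\), which the existence theorem of~\cite{EB} includes for
\(n=3\). From now on \(0<s<1\).

\subsection{A pointwise identity and its integral over the exterior}

We treat two cases together. In the \emph{scalar case}, \(u\in C_c^\infty(\O)\)
and \(\Sigma=E=D^su\). In the \emph{vector case}, \(u\in C_c^\infty(\O;\Rn)\),
\(E=e_u\) and \(\Sigma=2e_u+(\tr e_u)I\). The field \(\Sigma\) is only an auxiliary
stress, unrelated to \(C\). In both cases \(\Sigma u\in C_c^\infty(\O;\Rn)\).

For two frequencies \(\xi,\eta\) we write
\[
 \omega=\frac{\xi}{|\xi|},\quad \omega'=\frac{\eta}{|\eta|},\quad
 c=\omega\cdot\omega',\quad \sigma=\log\frac{|\xi|}{|\eta|},\quad
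 p=\hat u(\xi),\quad q=\overline{\hat u(\eta)} .
\]
Dot products are bilinear. Define a symmetric bilinear form on \(\Rn\) by
\[
 \Theta(y,z)=
 \begin{cases}
 (y\cdot z)\,pq&\text{in the scalar case},\\
 (y\cdot z)(p\cdot q)+(y\cdot p)(z\cdot q)+(y\cdot q)(z\cdot p)
 &\text{in the vector case}.
 \end{cases}
\]
Finally, put
\[
 \Phi=(2\cosh\sigma-2c)^{-\gamma},\qquad
 h(\sigma,c)=2e^{-s\sigma}-2e^{-(1-\gamma)\sigma}\Phi,\qquad
 J(\sigma,c)=2\cosh(\gamma\sigma)\Phi-1 .
\]

\begin{lemma}\label{lem:identity}
At every point of \(\Rn\),
\begin{equation}\label{eq:identity}
 2\diver^s(\Sigma u)=\Sigma:E+2u\cdot\diver^s\Sigma+Q,
\end{equation}
where
\begin{equation}\label{eq:Q}
 Q(x)=\iint e^{ix\cdot(\xi-\eta)}|\xi|^s|\eta|^s
 \Big[\tfrac12h(-\sigma,c)\Theta(\omega,\omega)+\tfrac12h(\sigma,c)\Theta(\omega',\omega')
 +J(\sigma,c)\Theta(\omega,\omega')\Big]\dd\xi\dd\eta .
\end{equation}
\end{lemma}

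\begin{proof}
Write each product as a double Fourier integral against
\(e^{ix\cdot(\xi-\eta)}\), averaging over the two ways of assigning \(\xi\) and
\(\eta\) to its factors. The kernels of \(2\diver^s(\Sigma u)\), \(\Sigma:E\) and
\(2u\cdot\diver^s\Sigma\) are, respectively,
\[
 -\Theta\big(V(\xi-\eta),V(\xi)-V(\eta)\big),\qquad
 \Theta\big(V(\xi),V(\eta)\big),\qquad
 -\Theta\big(V(\xi),V(\xi)\big)-\Theta\big(V(\eta),V(\eta)\big).
\]
Now use \(|\xi-\eta|^{s-1}=(|\xi||\eta|)^{-\gamma}\Phi\) and
\[
 \frac{\Theta(\xi-\eta,V(\xi)-V(\eta))}{(|\xi||\eta|)^{1-\gamma}}
 =e^{(1-\gamma)\sigma}\Theta(\omega,\omega)
 +e^{-(1-\gamma)\sigma}\Theta(\omega',\omega')
 -2\cosh(\gamma\sigma)\Theta(\omega,\omega').\qedhere
\]
\end{proof}

We shall integrate~\eqref{eq:identity} over \(F\), where the term
\(u\cdot\diver^s\Sigma\) vanishes. The next lemma turns the left-hand side into an
integral over \(\O\).

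\begin{lemma}\label{lem:hardy}
There is a locally bounded field \(X:\O\to\Rn\) such that, for all
\(\varphi\in C_c^\infty(\O;\Rn)\),
\begin{equation}\label{eq:ext}
 \int_F\diver^s\varphi=-\int_\O\diver^s\varphi=\int_\O\varphi\cdot X .
\end{equation}
Moreover, for every scalar or vector \(u\in C_c^\infty(\O)\),
\begin{equation}\label{eq:hardy}
 \big\||u|\,|X|\big\|_{L^2(\O)}\le\frac{1.6}{s}\,[u].
\end{equation}
\end{lemma}

\begin{proof}
We have \(\diver^s\varphi=\Gamma(\gamma)^{-1}\int_0^\infty
t^{\gamma-1}\diver e^{t\Delta}\varphi\dd t\). The integral converges in
\(L^1(\Rn)\), because \(\|\diver e^{t\Delta}\varphi\|_{L^1}=O(\min\{1,t^{-1/2}\})\)
and \(\gamma<1/2\). In particular \(\diver^s\varphi\) has integral zero. With
\(\rho=e^{t\Delta}\chi_F\in[0,1]\), we obtain~\eqref{eq:ext} for
\[
 X=-\frac1{\Gamma(\gamma)}\int_0^\infty t^{\gamma-1}\nabla\rho\dd t .
\]
This integral converges locally uniformly in \(\O\).

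If \(Z\) is a standard Gaussian vector, then
\(\nabla\rho(y)=(2t)^{-1/2}\,\mathbb E[Z\chi_F(y+\sqrt{2t}Z)]\). H\"older's
inequality, applied to the component of \(Z\) along \(\nabla\rho(y)\), gives
\(|\nabla\rho|\le3^{1/4}(2t)^{-1/2}\rho^{3/4}\le t^{-1/2}\rho^{3/4}\).
Substitute \(r=t^{-s/2}\) and put \(m(y)=\int_0^\infty r\rho\dd r\). Splitting the
integral at \(r=\sqrt m\) and using H\"older's inequality again, we find
\[
 |X|\le\frac{2}{s\Gamma(\gamma)}\int_0^\infty\rho^{3/4}\dd r
 \le\frac{2}{s\Gamma(\gamma)}
 \Big(\sqrt m+m^{3/4}\Big(\int_{\sqrt m}^\infty r^{-3}\dd r\Big)^{1/4}\Big)
 \le\frac{4\sqrt m}{s\Gamma(\gamma)} .
\]
Next, \(\langle u-e^{t\Delta}u,u\rangle\) is half the integral of
\(|u(x)-u(y)|^2\) against the heat kernel. Keeping only the pairs with one point
in \(F\) shows that it is at least \(\int|u|^2\rho\). Therefore
\[
 [u]^2=\frac{s}{\Gamma(2\gamma)}\int_0^\infty
 \langle u-e^{t\Delta}u,u\rangle\,t^{-s-1}\dd t
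 \ge\frac2{\Gamma(2\gamma)}\int_\O|u|^2m .
\]
Finally, \(\Gamma(\gamma)^2/\Gamma(2\gamma)=\int_0^1(r(1-r))^{\gamma-1}\dd r\ge\pi\).
Hence \(\int|u|^2|X|^2\le8[u]^2/(\pi s^2)\), and \(\sqrt{8/\pi}<1.6\).
\end{proof}

\subsection{Diagonalization of the remainder}

For a Schwartz function \(m\) of \(\sigma\), let
\(m^\sharp(\tau)=(2\pi)^{-1}\int e^{i\tau\sigma}m(\sigma)\dd\sigma\), so that
\((m')^\sharp=-i\tau m^\sharp\). For real \(m\), the even part of \(m\) has
transform \(\re m^\sharp\), and
\begin{equation}\label{eq:moments}
 \int\re m^\sharp=m(0),\qquad\int\tau\im m^\sharp=m'(0),\qquad
 \int\tau^2\re m^\sharp=-m''(0).
\end{equation}
Unlabelled integrals of functions of \(\tau\) are taken over \(\R\).

For a rapidly decreasing tensor field \(\mathsf a(\xi)\), put
\(\langle\mathsf a\rangle(x,\tau)=\int e^{ix\cdot\xi}|\xi|^{s-i\tau}\mathsf a(\xi)\dd\xi\).
Fourier inversion in \(\sigma\) gives
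\begin{equation}\label{eq:mellin}
 \iint e^{ix\cdot(\xi-\eta)}|\xi|^s|\eta|^s\,m(\sigma)\,
 \mathsf a(\xi)\cdot\overline{\mathsf b(\eta)}\dd\xi\dd\eta
 =\int m^\sharp\,\langle\mathsf a\rangle\cdot\overline{\langle\mathsf b\rangle}\dd\tau .
\end{equation}
Let \(T_\ell=\langle\omega^{\otimes\ell}\otimes\hat u\rangle\) for \(\ell\ge0\).
By Plancherel's theorem,
\begin{equation}\label{eq:T}
 \int_\Rn|T_\ell(x,\tau)|^2\dd x=[u]^2\qquad\text{for all }\ell\text{ and }\tau.
\end{equation}

We expand \(h=\sum_{j\ge0}c^jh_j(\sigma)\) and \(J=\sum_{j\ge0}c^jJ_j(\sigma)\) by
the binomial series. The sums of the absolute values of the terms are
\(O(e^{s|\sigma|}(1+|\sigma|^{-2\gamma}))\). Since \(2\gamma<1\), we may therefore
integrate~\eqref{eq:Q} term by term. The coefficients are expressed through
\[
 G_j(\sigma)=2^{1-\gamma}\frac{(\gamma)_j}{j!}\,
 \frac{e^{\gamma\sigma}}{\cosh^{j+\gamma}\sigma},\qquad j\ge0,
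\]
where \((\gamma)_j\) is the rising factorial. Namely, \(J_j\) is the even part of
\(G_j-\delta_{j0}\), while
\(h_0=2e^{-s\sigma}(1-(1+e^{2\sigma})^{-\gamma})\) and
\(h_\ell=-e^{-\sigma}G_\ell\) for \(\ell\ge1\). The functions \(h_j\), \(J_j\),
\(G_0'\) and \(G_1,G_2,\dots\) are Schwartz functions. Direct differentiation gives
\begin{equation}\label{eq:ode}
\begin{gathered}
 h_0'+sh_0=G_1,\qquad
 \ell h_\ell=-(\ell-1)G_{\ell-1}-G_{\ell-1}'\quad(\ell\ge1),\\
 (j+1)(j+2)G_{j+2}=(j+2\gamma-\partial_\sigma)(j+\partial_\sigma)G_j\quad(j\ge0).
\end{gathered}
\end{equation}

For \(\tau\ne0\) define \(g_1=(G_0')^\sharp/(-i\tau)\) and
\(g_\ell=G_{\ell-1}^\sharp/\ell\) for \(\ell\ge2\). Put
\[
 P_0=\frac{s\re G_1^\sharp}{s^2+\tau^2},\quad
 W_0=\frac{\tau\im G_1^\sharp}{s^2+\tau^2},\qquad
 P_\ell=\re g_\ell,\quad W_\ell=\tau\im g_\ell\quad(\ell\ge1).
\]
With \(z_\ell=\ell-1-i\tau\), the relations above become
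\begin{equation}\label{eq:symbols}
 h_0^\sharp=\frac{G_1^\sharp}{s-i\tau},\qquad
 h_\ell^\sharp=-z_\ell g_\ell,\qquad
 J_{\ell-1}^\sharp=\ell P_\ell,\qquad
 G_{\ell+1}^\sharp=\frac{|z_\ell|^2+2\gamma z_\ell}{\ell+1}\,g_\ell\qquad(\ell\ge1).
\end{equation}
In the scalar case, the coefficient of \(c^\ell pq\) in the bracket
of~\eqref{eq:Q} is the even part of \(h_\ell\) plus \(J_{\ell-1}\), where
\(J_{-1}=0\). By~\eqref{eq:symbols} its transform is \(P_\ell-W_\ell\).
Hence~\eqref{eq:mellin} yields
\begin{equation}\label{eq:Qscalar}
 Q=\sum_{\ell\ge0}\int(P_\ell-W_\ell)\,|T_\ell|^2\dd\tau
 \qquad\text{in the scalar case.}
\end{equation}
To compare \(W_\ell\) with \(P_\ell\) we need the argument of \(G_j^\sharp\).

\begin{lemma}\label{lem:phase}
Let \(j\ge1\) and \(b_j=j-1+\gamma\). Then \(G_j^\sharp\) does not vanish, and it
has an odd argument \(\vartheta_j\) such that, for \(\tau>0\),
\begin{equation}\label{eq:phase}
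 0\le\vartheta_j\le\gamma\arctan\frac{\tau}{b_j},\qquad
 \frac{b_j}{\gamma}\tan\vartheta_j\le\tau\,(1-\tan^2\vartheta_j).
\end{equation}
In particular, \(\tan\vartheta_j\le\gamma\tau/b_j\).
\end{lemma}

\begin{proof}
By Euler's beta integral, \(G_j^\sharp\) is a positive multiple of
\(\Gamma(\frac{j+i\tau}2+\gamma)\Gamma(\frac{j-i\tau}2)\). The product formula for
\(\Gamma\) and the identity
\(\arctan(\tau/r)=\int_0^\infty e^{-rt}t^{-1}\sin(\tau t)\dd t\) give
\[
 \vartheta_j=\sum_{k\ge0}\Big(\arctan\frac{\tau}{j+2k}-\arctan\frac{\tau}{j+2k+2\gamma}\Big)
 =\int_0^\infty e^{-b_jt}\,\frac{\sin\tau t}{t}\,\frac{\sinh\gamma t}{\sinh t}\dd t .
\]
We use the classical cosine transform~\cite[\S3.981]{GR}
\[
 \frac{\sinh\gamma t}{\sinh t}=\int_\R\cos(ty)\,\mu(y)\dd y,\qquad
 \mu(y)=\frac{\sin\pi\gamma}{2(\cosh\pi y+\cos\pi\gamma)}>0,\qquad
 \int_\R\mu=\gamma .
\]
Writing \(b=b_j\), we get
\[
 \vartheta_j=\int_\R\frac12\Big(\arctan\frac{\tau+y}{b}+\arctan\frac{\tau-y}{b}\Big)\mu(y)\dd y
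 =\int_\R\frac12\arg\big(b^2-\tau^2+y^2+2ib\tau\big)\mu(y)\dd y .
\]
The last argument is positive and is largest at \(y=0\), where it equals
\(2\arctan(\tau/b)\). This proves the first claim. Since \(2\gamma<1\), concavity
then gives \(2\vartheta_j\le\arctan(2\gamma\tau/b)\). So
\(\tan2\vartheta_j\le2\gamma\tau/b\), which is the second claim.
\end{proof}

Let \(\kappa_\ell=G_{\ell-1}(0)/\ell=2^{1-\gamma}(\gamma)_{\ell-1}/\ell!\) for
\(\ell\ge1\). Integrating the binomial series of \((1-r)^{-\gamma}\) over
\((0,1)\), with the weights \(1\) and \(1-r\), gives
\begin{equation}\label{eq:sums}
 \kappa_1=2^{1-\gamma},\qquad
 \sum_{\ell\ge2}\kappa_\ell=\frac{\gamma\,2^{1-\gamma}}{1-\gamma},\qquad
 \sum_{\ell\ge2}\frac{\kappa_\ell}{\ell+1}=\frac{\gamma\,2^{1-\gamma}}{2(2-\gamma)} .
\end{equation}

\begin{proposition}\label{prop:masses}
For all \(\ell\ge0\) we have \(P_\ell>0\) and \(W_\ell\ge0\). Moreover:
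\begin{enumerate}
\item[(a)] \(\int W_0=2\gamma\int_0^1(r^s-r)(1+r^2)^{-1-\gamma}\dd r\), and
\(\int W_\ell=\gamma\kappa_\ell\) for \(\ell\ge1\);
\item[(b)] \(\int W_\ell^2/P_\ell\le(1-\gamma^2)\kappa_\ell\) for \(\ell\ge2\);
\item[(c)] \(\displaystyle\theta:=\sum_{\ell\ge0}\int(W_\ell-P_\ell)_+
\le\frac{11\sqrt2}{16}<0.973\).
\end{enumerate}
\end{proposition}

\begin{proof}
For \(\ell\ne1\) the signs follow from Lemma~\ref{lem:phase}. For \(\ell=1\) write
\(G_2^\sharp=R(1+i\tau\lambda)\). By that lemma, \(R>0\) and
\(0\le\lambda\le\gamma/(1+\gamma)\). The last relation in~\eqref{eq:symbols} gives
\begin{equation}\label{eq:one}
 P_1=\frac{2R(1-2\gamma\lambda)}{4\gamma^2+\tau^2}>0,\qquad
 W_1=\frac{2R(2\gamma+\tau^2\lambda)}{4\gamma^2+\tau^2},\qquad
 W_1-2\gamma P_1=2R\lambda\ge0 .
\end{equation}

(a) By Parseval's formula,
\(\int W_0=\frac12\int_0^\infty e^{-s\sigma}(G_1(\sigma)-G_1(-\sigma))\dd\sigma\).
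The substitution \(r=e^{-\sigma}\) gives the stated value. For \(\ell\ge1\),
\eqref{eq:moments} gives \(\int W_\ell=G_{\ell-1}'(0)/\ell=\gamma\kappa_\ell\).

(b) We have \(W_\ell/P_\ell=\tau\tan\vartheta_{\ell-1}\). Multiplying the second
inequality in~\eqref{eq:phase} by \(\tau P_\ell\), and using evenness in \(\tau\),
we obtain
\[
 \frac{W_\ell^2}{P_\ell}\le\tau^2P_\ell-\frac{\ell-2+\gamma}{\gamma}\,W_\ell .
\]
By~\eqref{eq:moments}, \(\int\tau^2P_\ell=(\ell-1+\gamma-\gamma^2)\kappa_\ell\).
Together with (a), this proves (b).

(c) The expression for \(\int W_0\) increases with \(\gamma\in(0,1/2]\), because
both \(\gamma(1+r^2)^{-\gamma}\) and \(r^{1-2\gamma}-r\ge0\) do. Hence
\[
 \int(W_0-P_0)_+\le\int_0^1(1-r)(1+r^2)^{-3/2}\dd r=\sqrt2-1 .
\]
Next, \(\int P_1=J_0(0)=2^{1-\gamma}-1\). So~\eqref{eq:one} gives
\[
 \int(W_1-P_1)_+\le\int(W_1-2\gamma P_1)=\gamma(2-2^{1-\gamma})\le1-\frac{\sqrt2}2 .
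\]
For \(\ell\ge2\) we use \((W-P)_+\le W^2/(4P)\), part (b), \eqref{eq:sums}, and the
fact that \(\gamma2^{-\gamma}\) increases on \((0,1/2]\):
\[
 \sum_{\ell\ge2}\int(W_\ell-P_\ell)_+\le\frac{\gamma(1+\gamma)2^{1-\gamma}}4
 \le\frac{3\sqrt2}{16}.
\]
The three bounds add up to \(11\sqrt2/16\).
\end{proof}

\subsection{The fractional gradient on an arbitrary open set}

Since \(\theta<1\), the negative part of \(Q\) can be absorbed.

\begin{theorem}\label{thm:scalar}
Let \(n\ge1\) and \(0<s<1\), and let \(\O\subset\Rn\) be any open set. For all
\(u\in C_c^\infty(\O)\) and \(M\in\Rn\),
\[
 \|D^su\|_{L^2(\Rn)}\le\frac{120}{s}\,\|D^su-M\|_{L^2(\O)} .
\]
\end{theorem}

\begin{proof}
Put \(v=D^su\) and \(N=\|v-M\|_{L^2(\O)}\). We may assume \(N<\infty\).
By~\eqref{eq:identity} and~\eqref{eq:Qscalar}, on \(F\) we have
\[
 |v|^2\le2\diver^s(uv)+\sum_{\ell\ge0}\int(W_\ell-P_\ell)_+|T_\ell|^2\dd\tau .
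\]
The last term is nonnegative on all of \(\Rn\), and by~\eqref{eq:T} its integral
over \(\Rn\) is \(\theta[u]^2\). Integrate the inequality over \(F\),
use~\eqref{eq:ext}, and add \(\int_\O|v|^2\) to both sides. This gives
\[
 (1-\theta)[u]^2\le\int_\O|v|^2+2\int_\O uv\cdot X .
\]
Applying~\eqref{eq:ext} to \(\varphi=uM\) shows that
\(\int_\O uM\cdot X=-\int_\O M\cdot v\). The right-hand side therefore equals
\[
 \int_\O\big(|v|^2-2M\cdot v\big)+2\int_\O u\,(v-M)\cdot X .
\]
The first integral is at most \(N^2\). By~\eqref{eq:hardy} and
Proposition~\ref{prop:masses}(c),
\begin{equation}\label{eq:absorb}
 0.027\,[u]^2\le N^2+\frac{3.2}{s}\,N[u].
\end{equation}
If \(N<s[u]/120\), the right-hand side would be less than
\((120^{-2}+3.2/120)[u]^2<0.027[u]^2\). Hence \([u]\le120N/s\).
\end{proof}

By Proposition~\ref{prop:upper}, the best constant valid for all open sets lies
between \(1/\sin(\pi s/2)\) and \(120/s\), in every dimension.

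\subsection{Nonlocal Korn's inequality and existence on John domains}

We say that \(\O\) has \emph{Korn constant} \(K\) if, for every
\(w\in H^1(\O;\Rn)\), there is a skew-symmetric matrix \(M\) with
\[
 \|\nabla w-M\|_{L^2(\O)}\le K\|\varepsilon_w\|_{L^2(\O)} .
\]
Every bounded John domain has a finite Korn constant~\cite{ADM,lopez}, and bounded
Lipschitz domains are John domains. For \(n=1\), every open set has Korn constant
\(1\). We apply this inequality to a Riesz potential of the displacement, a device
also used in~\cite{BCM}.

\begin{proposition}\label{prop:korn}
Let \(0<s<1\), and let \(\O\) be a bounded open set with Korn constant \(K\). Then
\[
 [u]\le\frac{120K}{s}\,\|e_u\|_{L^2(\O)}
 \qquad\text{for all }u\in\widetilde H^s(\O;\Rn).
\]
\end{proposition}

\begin{proof}
By density we may take \(u\in C_c^\infty(\O;\Rn)\). The field
\(w=\tilde A_{1-s}*u\) is smooth on \(\Rn\), with \(\nabla w=D^su\) and
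\(\varepsilon_w=e_u\). Choose \(M\) as above. Apply Theorem~\ref{thm:scalar} to
each component of \(u\) and the corresponding row of \(M\), and add the squares.
\end{proof}

\begin{theorem}\label{thm:exist}
Let \(0<s<1\), and let \(\O\) be a bounded open set with Korn constant \(K\), for
instance a bounded John domain. Assume~\eqref{eq:C}. Then~\eqref{eq:wf} has a
unique solution \(u\in\widetilde H^s(\O;\Rn)\), and
\begin{equation}\label{eq:stab}
 [u]\le\frac1{\underline C}\Big(\frac{120K}{s}\Big)^2\,
 \sup_{v\ne0}\frac{|L(v)|}{[v]} .
\end{equation}
\end{theorem}

\begin{proof}
The form \(a\) is bounded. By~\eqref{eq:C} and Proposition~\ref{prop:korn},
\[
 a(u,u)\ge\underline C\|e_u\|_{L^2(\O)}^2\ge\underline C\Big(\frac{s}{120K}\Big)^2[u]^2 .
\]
The Lax--Milgram lemma gives all the assertions.
\end{proof}

Taking \(C=0\) on \(F\), Theorem~\ref{thm:exist} and Proposition~\ref{prop:upper}
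settle the question of~\cite{EB}. On a bounded Lipschitz domain, the energy
integrated over the body is coercive for every \(0<\alpha<2\), and it is not
coercive for \(\alpha=2\).

\section{Extension to bodies of arbitrary shape}
\label{sec:general}

The classical Korn inequality can fail for domains with outward cusps and for sets
with many components. For \(s\ge1/3\) we can do without it, by using the vector
case of Lemma~\ref{lem:identity}.

\begin{theorem}\label{thm:korn}
Let \(n\ge1\) and \(1/3\le s<1\), and let \(\O\subset\Rn\) be any open set. Then
\[
 [u]\le\frac{120(2+\sqrt n)}{s}\,\|e_u\|_{L^2(\O)}
 \qquad\text{for all }u\in\widetilde H^s(\O;\Rn).
\]
\end{theorem}

\begin{proof}
Take \(u\in C_c^\infty(\O;\Rn)\), and note that \(\gamma\le1/3\).

\emph{Step 1: block form of \(Q\).}
Let \(S_\ell\) be the symmetrization of \(T_\ell\) in all its \(\ell+1\) indices.
For \(\ell\ge-1\), let
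\(Y_\ell=\langle(\omega\cdot\hat u)\,\omega^{\otimes(\ell+1)}\rangle\). Then
\begin{equation}\label{eq:Y}
 \int_\Rn|Y_\ell(x,\tau)|^2\dd x=\|\tr e_u\|_{L^2(\Rn)}^2 .
\end{equation}
The bracket in~\eqref{eq:Q} is now
\[
\begin{aligned}
 &\big(\tfrac12h(\sigma,c)+\tfrac12h(-\sigma,c)+cJ\big)(p\cdot q)
 +J\,(\omega\cdot q)(\omega'\cdot p)+J\,(\omega\cdot p)(\omega'\cdot q)\\
 &\qquad+h(\sigma,c)(\omega'\cdot p)(\omega'\cdot q)
 +h(-\sigma,c)(\omega\cdot p)(\omega\cdot q).
\end{aligned}
\]
We expand in powers of \(c\) and apply~\eqref{eq:mellin}. The first term gives the
sum in~\eqref{eq:Qscalar}. For the second we use
\[
 (\ell+1)\sym(\omega^{\otimes\ell}\otimes p)\cdot\sym(\omega'^{\otimes\ell}\otimes q)
 =c^\ell(p\cdot q)+\ell c^{\ell-1}(\omega\cdot q)(\omega'\cdot p)
\]
and \(J_{\ell-1}^\sharp=\ell P_\ell\). This gives
\(\sum_{\ell\ge1}\int P_\ell\big((\ell+1)|S_\ell|^2-|T_\ell|^2\big)\). The third
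term gives \(\sum_{\ell\ge-1}\int J_{\ell+1}^\sharp|Y_\ell|^2\). The last two give
\(\sum_{\ell\ge0}\int2\re(h_\ell^\sharp S_\ell\cdot\overline{Y_\ell})\).
Since \(S_0=T_0\) and \(J_0^\sharp=P_1\), we obtain
\[
 Q=\int P_1|Y_{-1}|^2\dd\tau+\sum_{\ell\ge0}\int
 \Big((\ell+1)P_\ell|S_\ell|^2+2\re\big(h_\ell^\sharp S_\ell\cdot\overline{Y_\ell}\big)
 +J_{\ell+1}^\sharp|Y_\ell|^2-W_\ell|T_\ell|^2\Big)\dd\tau .
\]
Completing the square in \(S_\ell\) yields
\begin{equation}\label{eq:Qvector}
 -Q\le\sum_{\ell\ge0}\int\big(W_\ell|T_\ell|^2+(d_\ell)_+|Y_\ell|^2\big)\dd\tau,
 \qquad
 d_\ell=\frac{|h_\ell^\sharp|^2}{(\ell+1)P_\ell}-J_{\ell+1}^\sharp .
\end{equation}

\emph{Step 2: the size of the coefficients.}
We use repeatedly that \(\gamma2^{-\gamma}\) is increasing. In
Proposition~\ref{prop:masses}(a), bound \((1+r^2)^{-1-\gamma}\) by \(1\). This
gives \(\int W_0\le\gamma^2/(1-\gamma)\), and so by~\eqref{eq:sums}
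\begin{equation}\label{eq:Wtotal}
 \sum_{\ell\ge0}\int W_\ell\le\frac{\gamma^2+\gamma2^{1-\gamma}}{1-\gamma}
 \le\frac16+2^{-1/3}<0.961 .
\end{equation}

For \(\ell=0\), we have \(J_1^\sharp=\re G_1^\sharp\), \(|\vartheta_1|\le\pi/6\)
and \(s\ge1/3\). Hence
\[
 d_0=\Big(\frac1{s\cos^2\vartheta_1}-1\Big)\re G_1^\sharp\le3\re G_1^\sharp,
 \qquad \int(d_0)_+\le3\gamma2^{1-\gamma}\le2^{2/3}.
\]

For \(\ell\ge1\), the relations~\eqref{eq:symbols} and
\(J_{\ell+1}^\sharp=\re G_{\ell+1}^\sharp\) give
\[
 (\ell+1)d_\ell=\frac{|z_\ell|^2(\im g_\ell)^2}{P_\ell}
 -2\gamma\big((\ell-1)P_\ell+W_\ell\big).
\]
For \(\ell=1\) we use~\eqref{eq:one}, where now \(2\gamma\lambda\le1/6\):
\[
 d_1=\frac{W_1(W_1-2\gamma P_1)}{2P_1}
 =\frac{\lambda(2\gamma+\tau^2\lambda)R}{1-2\gamma\lambda}
 \le\frac65\,\frac{\gamma}{1+\gamma}\big(2\gamma R+\tau^2\lambda R\big).
\]
By~\eqref{eq:moments}, \(\int R=G_2(0)=2^{-\gamma}\gamma(1+\gamma)\) and
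\(\int\tau^2\lambda R=G_2'(0)=\gamma G_2(0)\). Therefore
\[
 \int(d_1)_+\le\frac95\,\gamma^32^{1-\gamma}\le\frac{2^{2/3}}{15}.
\]
For \(\ell\ge2\), Lemma~\ref{lem:phase} gives
\((\im g_\ell)^2/P_\ell\le\gamma W_\ell/(\ell-2+\gamma)\). Thus
\[
 d_\ell\le\frac{\gamma(\ell-1)^2}{(\ell+1)(\ell-2+\gamma)}\,W_\ell
 +\frac{W_\ell^2}{(\ell+1)P_\ell}.
\]
The coefficient of \(W_\ell\) equals \(1/3\) for \(\ell=2\), and is at most
\(\gamma\le1/3\) for \(\ell\ge3\). By Proposition~\ref{prop:masses}
and~\eqref{eq:sums},
\[
 \sum_{\ell\ge2}\int(d_\ell)_+\le
 \frac{\gamma^22^{1-\gamma}}{3(1-\gamma)}+\frac{\gamma2^{1-\gamma}}{2(2-\gamma)}
 \le2^{2/3}\Big(\frac1{18}+\frac1{10}\Big).
\]
Altogether,
\begin{equation}\label{eq:dtotal}
 \sum_{\ell\ge0}\int(d_\ell)_+\le
 2^{2/3}\Big(1+\frac1{15}+\frac1{18}+\frac1{10}\Big)=\frac{11}{9}\,2^{2/3}<2 .
\end{equation}

\emph{Step 3: absorption.}
The right-hand side of~\eqref{eq:Qvector} is nonnegative. We bound its integral
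over \(\Rn\) using~\eqref{eq:T} and~\eqref{eq:Y}, together with~\eqref{eq:Wtotal}
and~\eqref{eq:dtotal}. Integrating~\eqref{eq:identity} over \(F\) and
using~\eqref{eq:ext} then gives
\[
 \int_F\Sigma:e_u\le2\int_\O\Sigma u\cdot X+0.961\,[u]^2+2\|\tr e_u\|_{L^2(\Rn)}^2 .
\]
By~\eqref{eq:plancherel},
\(\int_\Rn\Sigma:e_u=[u]^2+2\|\tr e_u\|_{L^2(\Rn)}^2\). Subtracting, we get
\[
 0.039\,[u]^2\le\int_\O\Sigma:e_u+2\int_\O\Sigma u\cdot X .
\]
Pointwise, \(|\Sigma u|\le(2+\sqrt n)|e_u||u|\) and
\(\Sigma:e_u\le(2+\sqrt n)^2|e_u|^2\). By~\eqref{eq:hardy},
inequality~\eqref{eq:absorb} therefore holds with
\(N=(2+\sqrt n)\|e_u\|_{L^2(\O)}\). We conclude as in Theorem~\ref{thm:scalar},
and the general case follows by density.
\end{proof}

Replacing Proposition~\ref{prop:korn} by Theorem~\ref{thm:korn} in the proof of
Theorem~\ref{thm:exist}, we obtain well-posedness with no condition on the shape
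of the body.

\begin{theorem}\label{thm:exist2}
Let \(1/3\le s<1\), let \(\O\subset\Rn\) be any bounded open set, and
assume~\eqref{eq:C}. Then~\eqref{eq:wf} has a unique solution in
\(\widetilde H^s(\O;\Rn)\), and~\eqref{eq:stab} holds with \(K=2+\sqrt n\).
\end{theorem}

For scalar problems, such as antiplane shear, Theorem~\ref{thm:scalar} gives
well-posedness on every bounded open set for all \(0<s<1\). For the full
elasticity system one case remains open: \(n\ge2\) and \(0<s<1/3\), on sets without
a finite Korn constant. Our argument does not reach small \(s\) there, because the
sum in~\eqref{eq:Wtotal} eventually exceeds \(1\) and \(\int d_0\) grows like
\(1/s\). We also do not know whether the half-space value \(1/\sin(\pi s/2)\) from
Proposition~\ref{prop:upper} is the best constant in Theorem~\ref{thm:scalar} when
\(M=0\).

\end{document}
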